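\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\hl}{\widehat{\mathfrak l}}
\newcommand{\hM}{\widehat M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\T}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Kil}{\operatorname{Kil}}
\newcommand{\sing}{\mathrm{sing}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Resonances of the twisted qKZ connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rational qKZ connection with step $p\ne0$ for a simple Lie algebra $\g$, twisted by a semisimple automorphism $\sigma$. For $gl(N)$ and $\sigma=1$, Mukhin and Varchenko found an invariant subbundle under a resonance condition attached to the highest root. We classify all systems of Yangian equations that are compatible with the connection for all modules. They correspond bijectively to the submodules of a Verma module over the affine Lie algebra of $\g^\sigma$. Hence the resonances are exactly the Kac--Kazhdan conditions for that algebra. We write the basic equations explicitly. Under a condition on the modules, which always holds in the Mukhin--Varchenko setting, the subbundles have the same ranks as their classical limits. The proof uses two filtrations of the Yangian with half-integer degrees.
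\end{abstract}

\maketitle

\section{Introduction}

On the Riemann sphere, the conformal blocks of a Wess--Zumino--Witten model are the solutions of an algebraic equation. Let $\g$ be a simple Lie algebra with highest root $\theta$. Let $V=V_1\T\dots\T V_n$ be a tensor product of $\g$-modules, and let $V^\sing_\la$ be its space of singular vectors of weight $\la$. The Knizhnik--Zamolodchikov (KZ) connection
\[
\kappa\,\partial_{z_i}-\sum_{j\ne i}\frac{\Omega^{(ij)}}{z_i-z_j},\qquad i=1,\dots,n,
\]
acts on functions with values in $V_\la^\sing$. If $k=\kappa-(\la+\rho,\theta)$ is a positive integer, it preserves the kernel of $(\sum_i z_ie_\theta^{(i)})^k$. For integrable weights this kernel is the space of conformal blocks, see \cite{FSV}. The equation comes from a singular vector in a Verma module over the affine Lie algebra. By \cite{KK}, singular vectors appear under a countable family of resonance conditions. For the role of these conditions in the KZ theory see \cite{STV}, \cite{SV}.

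The quantized KZ (qKZ) connection \cite{FR} is a difference connection with step $p$, built from the $R$-matrices of the Yangian $Y(\g)$. Its quasiclassical limit is the KZ connection with $\kappa=-p$. Mukhin and Varchenko \cite{MV1} quantized the equation above for evaluation modules over $gl(N)$. They proved that if
\begin{equation}\label{MVres}
(\la,\theta)+p+N+k-1=0,
\end{equation}
then the qKZ connection preserves the kernel in $V_\la^\sing$ of the $k$-th power of an explicit element $e(z)$ of the Yangian.

The general qKZ connection also depends on a twist, which is an automorphism $\sigma$ of $\g$. The connection of \cite{MV1} has $\sigma=1$. In this paper we take any simple $\g$, any semisimple $\sigma$, inner or outer, and any $p\neq0$. Let $\fl=\g^\sigma$. The connection commutes with $\fl$, so we now take singular vectors, roots and $\rho$ with respect to $\fl$. We call a left ideal of $Y(\g)$ \emph{invariant} if its solution spaces are preserved, for all modules, by the twisted cyclic permutation that enters the qKZ operators. Such an ideal cuts out an invariant subbundle of every qKZ connection with the given twist and step.

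Our main result, Theorem \ref{main}, says that the invariant ideals belonging to a weight $\la$ correspond bijectively to the submodules of the Verma module of highest weight $\la$ over the affine Lie algebra of $\fl$, at shifted level $-p$. In particular, a nontrivial invariant ideal exists if and only if
\begin{equation}\label{res}
(\la+\rho,\alpha)-mp=k\,\frac{(\alpha,\alpha)}2
\end{equation}
for a root $\alpha$ of $\fl$ and integers $k\ge1$, $m\ge0$, with $\alpha>0$ if $m=0$. Condition \eqref{MVres} is the case $\g=sl(N)$, $\sigma=1$, $\alpha=-\theta$, $m=1$.

Theorem \ref{explicit} gives the analog of $e(z)$. For example, let the twist be a diagonal $N\times N$ matrix with an eigenvalue of multiplicity $r\geq2$. Then $N$ is replaced by $r$ in \eqref{MVres}, and $e(z)$ acquires a quadratic correction which depends on the other eigenvalues. Theorem \ref{flat} shows, under a condition on the modules, that the subbundles are flat deformations of the classical ones. It covers all resonances in the setting of \cite{MV1}.

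For the proof we describe invariant ideals by a twisted coaction of the Yangian on itself. We then pass to an associated graded space. There the directions complementary to $\fl$ form a Weyl algebra and split off, leaving the Verma module. A Casimir argument lifts its singular vectors back to the Yangian.

Several earlier works are close to ours. For $sl(2)$, the subbundles of \cite{MV1} are related to hypergeometric solutions in \cite{MV2}. For vector representations at level one, their rank is computed in \cite{RTVZ}. Enriquez and Felder \cite{EF} and Etingof and Kazhdan \cite{EK} obtained the qKZ connection from coinvariants of Yangian doubles, with a formal deformation parameter. Our coaction plays the part of the dual Yangian in their constructions. Ilin and Rybnikov \cite{IR} proved that the Bethe subalgebra of a semisimple inner twist degenerates to the Gaudin subalgebra of its centralizer. This may be viewed as the counterpart of our theorem at $p=0$, and our filtrations are mixtures of the two that they use. The splitting of a Weyl algebra with a shift of level is familiar from Wakimoto modules, compare \cite{Fe}. We know of no earlier treatment of these subbundles for a nontrivial twist.

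We do not treat twists that are not semisimple. Our classification concerns Yangian equations: for particular modules there can be further invariant subbundles, as the last remark of Section \ref{sec:qkz} shows.

\section{The twisted qKZ connection}

\subsection{The Lie algebras $\fl$ and $\hl$.}
Let $\g$ be a complex simple Lie algebra with dual Coxeter number $h^\vee$. Let $(\,,)$ be the invariant form in which long roots have square length $2$. Fix a semisimple automorphism $\sigma$ of $\g$ and a complex number $p\ne0$, and put $\kappa=-p$. We have the orthogonal decomposition $\g=\fl\oplus\fm$, where $\fl=\g^\sigma$ is reductive and $\fm=(\sigma-1)\g$.

A sum $\sum_{a\in\fl}$ runs over a basis of $\fl$, and $a^*$ runs over the dual basis. The same convention applies to $\fm$ and $\g$. Put
\[
\Omega=\sum_{a\in\g}a\T a^*,\qquad \Omega_\fl=\sum_{a\in\fl}a\T a^*,\qquad C=\sum_{a\in\fl}aa^* .
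\]
Fix a Borel subalgebra $\fh\oplus\fn$ of $\fl$. Roots, weights, $\rho$ and singular vectors refer to $\fl$.

An \emph{$\hl$-module} is a space with operators $x[i]$, $x\in\fl$, $i\in\Z$, such that
\begin{gather*}
[x[i],y[j]]=[x,y][i+j]+i\,\delta_{i+j,0}\,\ell(x,y),\\
\ell(x,y)=\kappa\,(x,y)-\tfrac12\Kil_\fl(x,y),
\end{gather*}
where $\Kil_\fl$ is the Killing form of $\fl$. Let $\hl_+$ be the span of the $x[i]$ with $i>0$. We identify $xt^j\in\fl[t]$ with $x[-j]$. On a graded module with degrees bounded below, the Sugawara operator
\[
L_0=\frac1{2\kappa}\Big(C+2\sum_{i>0}\sum_{a\in\fl}a[-i]\,a^*[i]\Big)
\]
satisfies $[L_0,x[i]]=-i\,x[i]$.

For $\la\in\fh^*$, let $\hM(\la)$ be the Verma module, generated by a vector $v$ of weight $\la$ killed by $\fn$ and $\hl_+$. We grade it by the eigenvalues of $L_0$. A singular vector of weight $\mu$ has degree
\[
d_\mu=(\mu,\mu+2\rho)/2\kappa .
\]
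Every nonzero subquotient of $\hM(\la)$ contains a singular vector. The module $\hM(\la)$ is the tensor product of an irreducible Fock module for the center of $\fl$ and of Verma modules of noncritical level for the simple ideals. So by \cite{KK} it is reducible if and only if one of the conditions \eqref{res} holds. Under \eqref{res} it has a singular vector of weight $\la-k\alpha$ and degree $d_\la+km$.

\subsection{The Hopf algebra $Y(\g)$.}
The Yangian $Y=Y(\g)$ is generated by $U(\g)$ and elements $J(x)$, linear in $x\in\g$, see \cite{D}, \cite{CP}. We have $[x,J(y)]=J([x,y])$ and
\[
\Delta J(x)=J(x)\T1+1\T J(x)+\tfrac12[x\T1,\Omega].
\]
The shifts $\tau_c$, $c\in\C$, fix $\g$ and send $J(x)$ to $J(x)+cx$. The antipode satisfies $S^2=\tau_{-h^\vee}$. Automorphisms of $\g$ act on $Y$ by Hopf automorphisms commuting with the shifts. The \emph{loop filtration} is defined by $\deg x=0$, $\deg J(x)=1$. Its associated graded algebra is $U(\g[t])$.

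Choose a basis of $\g$ consisting of joint eigenvectors of $\sigma$ and $\fh$, containing bases of $\fh$ and $\fn$. The next lemma provides lifts $x_j\in Y$ of the elements $xt^j$. For $x$ in the chosen basis we call $x_j$ a \emph{letter} of index $j$. A \emph{word} $u$ is a product of letters. Let $|u|$ be the sum of their indices and $r(u)$ their number.

\begin{lemma}\label{letters}
There are lifts $x_j$, linear and $\operatorname{Aut}(\g)$-equivariant in $x$, killed by the counit, with $x_0=x$ and $\tau_c(x_j)=\sum_i\binom ji c^{j-i}x_i$. The ordered words form a basis of $Y$, and the following holds.

(a) $[x_m,y_j]-[x,y]_{m+j}$ is a combination of nonempty words $u$ with $|u|<m+j$ and $|u|+r(u)\le m+j+1$.

(b) $\Delta x_j-x_j\T1-1\T x_j$ is a combination of terms $u\T u'$, where the words $u,u'$ are nonempty and $|uu'|+r(uu')\le j+1$. The terms of $\Delta x_j-\Delta^{\mathrm{op}}x_j$ with $|uu'|=j-1$ add up to
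\[
\sum_{i+i'=j-1}\ \sum_{a\in\g}[x,a]_i\T a^*_{i'} .
\]

(c) $J(x)-x_1$ is a combination of words with $|u|=0$ and $r(u)\le2$.
\end{lemma}

\begin{proof}
The Drinfeld--Gavarini dual of the Yangian defines a second Hopf filtration of $Y$, the Kazhdan filtration. It is determined by the coproduct and the loop filtration, its associated graded algebra is commutative, and $J(x)$ has degree $2$. The usual PBW generators lifting $xt^j$ have Kazhdan degree $j+1$, and their ordered monomials of degree at most $c$ form a basis of the $c$-th term. See \cite[Section 3.3]{KWWY} and \cite[Theorem A.21]{FT}.

These generators transform under $\tau_c$ by the binomial formula. Average the linear map $\g[t]\to Y$ that they define over a maximal compact subgroup of $\operatorname{Aut}(\g)$. This preserves the leading terms, the bounds on both degrees, and the binomial formula. By counting dimensions, the ordered words in the new lifts form a basis adapted to both filtrations, a word having loop degree $|u|$ and Kazhdan degree $|u|+r(u)$. This gives all the bounds. The sum in (b) is the cobracket of $\g[t]$.
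\end{proof}

For $x\in\fl$ put
\begin{equation}\label{Jsigma}
J_\sigma(x)=J(x)+\frac14\sum_{a\in\fm}\Big(\frac{\sigma+1}{\sigma-1}\,[x,a]\Big)a^* .
\end{equation}
For a regular twist and $x\in\fh$, corrections of this shape occur in the trigonometric Casimir connection \cite{TL}.

\subsection{The qKZ connection.}\label{sec:qkz}
Let $V_1,\dots,V_n$ be finite-dimensional irreducible $Y$-modules. If $\g=sl(N)$ and $\sigma$ is conjugation by a diagonal matrix, we also allow evaluation modules on arbitrary irreducible highest weight modules, with $\fh$ diagonal. Assume that each $V_i$ has an invertible semisimple operator $g_i$ with $g_i^{-1}y\,g_i=\sigma(y)$ for $y\in Y$. This is automatic for inner $\sigma$. Put $V=V_1\T\dots\T V_n$ and
\[
V(z)=V_1(z_1)\T\dots\T V_n(z_n),
\]
where $V_i(c)$ is the pullback of $V_i$ by $\tau_c$.

Let $R_{ij}(u)$ be the rational $R$-matrix, normalized on the highest vectors. Composed with the flip, $R_{ij}(z_i-z_j)$ intertwines $V_i(z_i)\T V_j(z_j)$ with $V_j(z_j)\T V_i(z_i)$. We have
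\[
R_{ij}(u)=1+(\Omega+a_{ij})u^{-1}+O(u^{-2})
\]
with scalars $a_{ij}=a_{ji}$, see \cite{D}, \cite{CP}. The \emph{qKZ operators} are
\begin{multline*}
K_i(z)=R_{i+1,i}(z_{i+1}-z_i-p)\cdots R_{n,i}(z_n-z_i-p)\\
\times g_i\,R_{1,i}(z_1-z_i)\cdots R_{i-1,i}(z_{i-1}-z_i).
\end{multline*}
They map the fiber over $z$ to the fiber over $(z_1,\dots,z_i+p,\dots,z_n)$.

Put $\phi=\sigma\tau_p$, and let $A^\phi$ be the pullback of a $Y$-module $A$ by $\phi$. The operator $K_i(z)$ first moves the $i$-th factor to the left end. It then applies the flip
\begin{equation}\label{flip}
A\T B\longrightarrow B\T A^\phi
\end{equation}
with $A=V_i(z_i)$, identifies $A^\phi$ with $V_i(z_i+p)$ by $g_i$, and moves this factor back. Every step except \eqref{flip} is a homomorphism of $Y$-modules.

For a left ideal $I\subset Y$ and a $Y$-module $A$, let $A^I$ be the space of vectors killed by $I$. We call $I$ \emph{invariant} if \eqref{flip} maps $(A\T B)^I$ into $(B\T A^\phi)^I$ for all $Y$-modules $A,B$. An example is the ideal $I_\la$ generated by $\fn$ and the elements $h-\la(h)$, $h\in\fh$. We have $V(z)^{I_\la}=V^\sing_\la$. For an invariant ideal $I\supset I_\la$, we call $V(z)^I$ a \emph{space of quantized conformal blocks}.

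\begin{thm}\label{main}
Let $\la\in\fh^*$.

(a) If $I$ is invariant, then
\[
K_i(z)\,V(z)^I=V(z_1,\dots,z_i+p,\dots,z_n)^I
\]
whenever the $R$-matrices in $K_i(z)$ are regular and invertible.

(b) There is a bijection $I\mapsto W_I$ from the invariant ideals containing $I_\la$ onto the submodules of $\hM(\la)$, such that $I\subset I'$ if and only if $W_I\subset W_{I'}$. In particular, an invariant ideal with $I_\la\subsetneq I\subsetneq Y$ exists if and only if one of the conditions \eqref{res} holds.

(c) Let $\bar yv\in\hM(\la)$ be a nonzero singular vector of weight $\mu$, where $\bar y\in U(\fl[t])$ is homogeneous. Then $\bar y$ is the leading term, in the loop filtration, of an element $y\in Y$ with the following properties. The ideal $I=I_\la+Yy$ is invariant, $W_I$ is generated by $\bar yv$, and $y$ defines a morphism of qKZ connections $V_\la^\sing\to V_\mu^\sing$.
\end{thm}

\begin{thm}\label{explicit}
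Let $\theta$ be the highest root of a simple ideal of $\fl$, and let $e$ be its root vector. Assume that $(\ad e)^2\fm=0$ and that
\[
p+(\la+\rho,\theta)+k\,(\theta,\theta)/2=0
\]
for a positive integer $k$. Then for the singular vector $e[-1]^kv$ one can take $y=J_\sigma(e)^k$.
\end{thm}

The assumption on $e$ holds if $e$ is a long root vector of $\g$. Thus it holds for $\sigma=1$, and for every inner $\sigma$ if $\g$ is simply laced.

Let $xt^j\in\fl[t]$ act on $V$ as $\sum_iz_i^jx^{(i)}$. The \emph{classical space} $V(z)^I_{\rm cl}$ consists of the vectors in $V_\la^\sing$ killed by all $\bar y\in U(\fl[t])$ with $\bar yv\in W_I$.

\begin{thm}\label{flat}
Assume that no two eigenvalues of $C^{(1)}+\dots+C^{(n)}$ on a joint eigenspace of $g_1,\dots,g_n$ differ by a nonzero integer multiple of $2p$. Let $I\supset I_\la$ be invariant. Then the leading homogeneous parts of the rational sections of $V(z)^I$ are exactly the homogeneous rational sections of $V(z)^I_{\rm cl}$. In particular, the two spaces have the same generic dimension. The space $V(z)^I$ has this dimension at every $z$ such that each $R_{ij}$ is regular and invertible on $z_i-z_j+p\Z$.
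\end{thm}

Theorems \ref{main}, \ref{explicit} and \ref{flat} are proved in Sections \ref{sec:main}, \ref{sec:explicit} and \ref{sec:flat}.

\medskip\noindent{\bf Remark.}
The coproduct of \cite{MV1} is opposite to ours, so the factors there come in the reverse order. With this change, $e(z)$ and $J(e_\theta)$ agree on singular vectors. Thus Theorem \ref{explicit} with $\g=sl(N)$, $\sigma=1$ is the theorem of \cite{MV1}. In that setting each $C^{(i)}$ is a scalar, so Theorem \ref{flat} applies for every $p$.

\medskip\noindent{\bf Remark.}
Let $g_i$ be the action of $\operatorname{diag}(1,\dots,1,q_{r+1},\dots,q_N)$, where $r\geq 2$ and all $q_j\ne1$. If $\la_1-\la_r+p+r+k-1=0$, then the connection preserves the kernel in $V_\la^\sing$ of the $k$-th power of
\[
J(e_{1r})+\frac14\sum_{j>r}\frac{q_j+1}{q_j-1}\,(e_{1j}e_{jr}+e_{jr}e_{1j}).
\]
For vector representations the assumption of Theorem \ref{flat} holds. For instance, $N=3$, $r=2$, $n=4$, $\la=(2,1,1)$, $p=-3$ gives an invariant subbundle of rank $4$ in a bundle of rank $8$.

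\medskip\noindent{\bf Remark.}
Some assumption is needed in Theorem \ref{flat}. Let $\g$ be of type other than $A$, and take $\sigma=1$, $n=1$, $\la=0$, $\kappa=h^\vee$. Let $V_1$ be Drinfeld's irreducible module $\g\oplus\C$. The $\g$-invariant vector is killed by $z_1e_\theta$ but not by $J(e_\theta)$.

\medskip\noindent{\bf Remark.}
Not every invariant subbundle comes from an invariant ideal. Take $\g=so(2r)$, $r\ge3$, $\sigma=1$, $\la=0$, and $n=2r$ vector representations. The $R$-matrices commute with $O(2r)$, so the line of skew-symmetric tensors is invariant for every $p$. For irrational $p$, the maximal submodule of $\hM(0)$ is generated by $\g v$. By Theorem \ref{main}, every proper invariant ideal containing $I_0$ then lies in $Y\g$, and so it kills all of $V_0^\sing$.

\subsection{The twisted coaction.}\label{sec:coaction}
We use Sweedler's notation without summation signs. Under \eqref{flip}, the action of $y$ on $B\T A^\phi$ corresponds to the action of $\Delta'(y)=\phi(y_{(2)})\T y_{(1)}$ on $A\T B$. Put $\psi=\phi S^{-2}=\sigma\tau_{p+h^\vee}$ and
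\[
\delta(y)=y_{[0]}\T y_{[1]}=y_{(2)}\T\psi(y_{(3)})S^{-1}(y_{(1)}).
\]
This is a right coaction of $Y$ on itself. The antipode axioms give
\begin{equation}\label{DD}
\Delta'(y)=(S^2y_{[1]}\T1)\,\Delta(y_{[0]}),\qquad \Delta(y)=(Sy_{[1]}\T1)\,\Delta'(y_{[0]}).
\end{equation}
The map $y\T c\mapsto(S^2c\T1)\Delta(y)$ is a bijection of $Y\T Y$. It takes $I\T Y$ onto $(Y\T Y)\Delta(I)$ for every left ideal $I$. In particular, the first identity in \eqref{DD} determines $\delta(y)$.

\begin{lemma}\label{inv}
A left ideal $I$ is invariant if and only if $\delta(I)\subset I\T Y$. In this case \eqref{flip} maps $(A\T B)^I$ onto $(B\T A^\phi)^I$.
\end{lemma}

\begin{proof}
If $\delta(I)\subset I\T Y$, then $\Delta(I)$ and $\Delta'(I)$ kill the same vectors, by \eqref{DD}.

Conversely, let $I$ be invariant and $y\in I$. Write $\delta(y)=\sum y^s\T c^s$ with linearly independent $c^s$. Finite-dimensional modules separate the elements of $Y$, since tensor products of evaluation modules separate their leading terms in $U(\g[t])$. So we can choose a finite-dimensional $A$ on which the $S^2c^s$ are linearly independent. Let $A^*$ be the dual module for which the canonical element $\iota\in A\T A^*$ is $Y$-invariant, and put $B=A^*\T Y/I$. The vector $\iota\T1\in A\T B$ is killed by $\Delta(I)$, hence by $\Delta'(y)$. By \eqref{DD}, $\sum(S^2c^s\T1)\iota\T y^s=0$ in $A\T A^*\T Y/I$. Hence all $y^s$ lie in $I$.
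\end{proof}

A \emph{twisted module} is a left $Y$-module and right $Y$-comodule in which
\begin{equation}\label{YD}
\delta(y_{(2)}w)\,(1\T y_{(1)})=(y_{(1)}\T\psi(y_{(2)}))\,\delta(w).
\end{equation}
This is a twisted form of the Yetter--Drinfeld condition, compare \cite{HKRS}. It is equivalent to
\[
\delta(yw)=y_{(2)}w_{[0]}\T\psi(y_{(3)})\,w_{[1]}\,S^{-1}(y_{(1)}).
\]
Thus $Y$ is a twisted module. For $x\in\fl$ we have $\delta(x)=x\T1$, so
\[
M(\la)=Y/I_\la
\]
is a twisted module. Denote its generator by $v$. By Lemma \ref{inv}, the invariant ideals containing $I_\la$ correspond to the twisted submodules of $M(\la)$. In every twisted module $\delta$ commutes with $\fl$, which acts on the factor $Y$ by commutators.

A vector $w$ of weight $\mu$ in a twisted module $X$ is \emph{singular} if $\fn w=0$ and $\delta w=w\T1$. It defines a morphism $M(\mu)\to X$, $v\mapsto w$. Suppose that $I$ is invariant and $y\in Y$ represents a singular vector of weight $\mu$ in $Y/I$. Then $\Delta'(y)=\Delta(y)$ on $(A\T B)^I$ by \eqref{DD}. Therefore
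\begin{equation}\label{morph}
y\colon V(z)^I\to V_\mu^\sing\quad\text{commutes with the qKZ operators.}
\end{equation}

Now let $x\in\fl$, and write $[x\T1,\Omega]=\omega_\fl+\omega_\fm$ with $\omega_\fl\in\fl\T\fl$ and $\omega_\fm\in\fm\T\fm$. Then
\[
(\Delta'-\Delta)J(x)=p\,x\T1-\omega_\fl-\tfrac12((\sigma+1)\T1)\,\omega_\fm .
\]
The tensor $q=\frac14(\frac{\sigma+1}{\sigma-1}\T1)\,\omega_\fm$ is symmetric, because $\ad x$ and $\frac{\sigma+1}{\sigma-1}$ are commuting skew-symmetric operators on $\fm$. Its product is the correction term in \eqref{Jsigma}, and $\Delta'-\Delta$ sends this term to $2((\sigma-1)\T1)q$. Hence
\begin{equation}\label{DJ}
\Delta'J_\sigma(x)=\Delta J_\sigma(x)+p\,x\T1-[x\T1,\Omega_\fl].
\end{equation}
The element $\tilde x=\sum_{a\in\fl}[x,a]a^*$ lies in $\fl$ and satisfies $(\tilde x,y)=\frac12\Kil_\fl(x,y)$ for $y\in\fl$. Comparing \eqref{DJ} with \eqref{DD}, we get
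\begin{equation}\label{dJ}
\delta J_\sigma(x)=J_\sigma(x)\T1-\sum_{a\in\fl}a^*\T[x,a]+1\T(px+\tilde x).
\end{equation}

\subsection{Two filtrations.}
Each letter is an $\fl$-letter or an $\fm$-letter. Let $r_\fl(u)$ and $r_\fm(u)$ be the numbers of letters of each kind in a word $u$. Order the letters so that the $\fm$-letters come first and the letters $x_0$ with $x\in\fh\oplus\fn$ come last. Put
\[
\deg_Fu=|u|+\tfrac12r_\fm(u),\qquad \deg_Gu=|u|+r_\fl(u)+\tfrac12r_\fm(u).
\]
These degrees define filtrations $F$ and $G$ of $Y$. We shall use the following consequence of $\sigma$-equivariance. In the expansion of an element of $Y$ or $Y\T Y$ fixed by $\sigma$, no term has $r_\fm=1$. In the expansion of an eigenvector with any other eigenvalue, every term has $r_\fm\ge1$.

\begin{lemma}\label{graded}
Both $F$ and $G$ are algebra filtrations, and the ordered words form a basis adapted to each of them.

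(a) In $\gr_FY$, the span $\cB$ of the $\fm$-letters is commutative. The right ideal $\cB\cdot\gr_FY$ is two-sided, and the quotient by it is $U(\fl[t])$.

(b) $H=\gr_GY$ is a connected graded Hopf algebra with finite-dimensional components. The $\fl$-letters generate a central polynomial Hopf subalgebra $Z$. Let $Z_+$ be its augmentation ideal. Commutators of $\fm$-letters lie in $Z_+$, and $H/Z_+H$ is a polynomial algebra on the $\fm$-letters, which are primitive in it.

(c) For $x\in\fl$, the operator $\ad x_m$ raises the $G$-degree by at most $m$. It induces a derivation $\{x_m,\cdot\}$ of $H$ preserving $Z$, and $\{x_m,y_j\}\equiv[x,y]_{m+j}$ modulo $Z_+^2$ for $y\in\fl$.
\end{lemma}

\begin{proof}
A word $u$ in Lemma \ref{letters}(a) has $\deg_Fu\le|u|+r(u)/2\le m+j$. Equality holds only if $u$ consists of two $\fm$-letters. This gives the assertions about $F$.

Every term of $[x_m,y_j]$ has $G$-degree at most $m+j+1-r_\fm/2$. If $x\in\fl$, this is at most $\deg_Gx_m+\deg_Gy_j-1$. If $x,y\in\fm$, it is at most $\deg_Gx_m+\deg_Gy_j$, with equality only when $r_\fm=0$. Likewise every term of $\Delta x_j$ has $G$-degree at most $j+1-r_\fm/2\le\deg_Gx_j$. The terms of top degree have $r_\fm=0$ if $x\in\fl$, and $r_\fm=1$ if $x\in\fm$. This gives (b) and (c).

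In particular, reordering a word raises neither degree. The process terminates, since each new term has smaller $|u|$, or the same $|u|$ and fewer letters.
\end{proof}

Filter $M(\la)$ by giving $uv$ the degree $d_\la+\deg_Fu$. The ordered words without letters from $\fh\oplus\fn$ give a basis adapted to this filtration. Filter $M(\la)\T Y$ using $G$ on the second factor.

\begin{lemma}\label{filtered}
The coaction $\delta\colon M(\la)\to M(\la)\T Y$ preserves the filtration.
\end{lemma}

\begin{proof}
Let $y$ be a letter of index $m$. Write $\Delta y=y\T1+1\T y+\sum u\T u'$, suppressing the coefficients. Then \eqref{YD} reads
\begin{multline}\label{rec}
\delta(yw)=(y\T1+1\T\psi y)\,\delta w-\delta w\,(1\T y)\\
+\sum(u\T\psi u')\,\delta w-\sum\delta(u'w)\,(1\T u).
\end{multline}
We show by induction on $m$ that $\deg\delta(yw)\le\deg\delta w+\deg_Fy$. For the first line of \eqref{rec} this is clear if $y$ is an $\fm$-letter. If $y$ is an $\fl$-letter, it follows from Lemma \ref{graded}(c) and $\deg_G(\psi y-y)\le m$.

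By Lemma \ref{letters}(b), a term of the first sum raises the degree by at most
\[
\deg_Fu+\deg_Gu'\le m+1-\tfrac12r_\fm(uu')-r_\fl(u).
\]
Since $u$ is nonempty, this is at most $\deg_Fy$. Equality is possible only in the following cases:
\begin{itemize}
\item[(i)] $y$ and $u$ are $\fm$-letters, and $r_\fm(u')=0$;
\item[(ii)] $y$ and $u$ are $\fl$-letters, and $r_\fm(u')=0$;
\item[(iii)] $y$ is an $\fl$-letter, $r_\fl(u)=0$, and $r_\fm(uu')=2$.
\end{itemize}
The letters of $u'$ have indices less than $m$. So by induction the same bound and the same cases apply to the second sum, with $u$ and $u'$ exchanged.
\end{proof}

\subsection{The action of $\hl$.}
By Lemma \ref{filtered}, $\bar M=\gr M(\la)$ is a $\gr_FY$-module with a coaction $\bar\delta$ of $H$. The graded dual algebra $H^*$ acts on it by $\eta w=(1\T\eta)\bar\delta w$. For $y\in\g$ define $y^\vee_j\in H^*$ as follows. It takes the value $(y,y')$ on $y'_j$ and vanishes on the ordered words that are not letters of index $j$. Let $\cD$ be the span of the $y_j^\vee$ with $y\in\fm$.

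By Lemma \ref{graded}(b), $(H/Z_+H)^*=S(\cD)$ is a Hopf subalgebra of $H^*$. The algebra $H^*$ is free over it on either side \cite[Theorem 4.4]{MM}. Both $H^*\cD$ and $\cD H^*$ vanish on $Z$, so comparing dimensions in each degree gives
\begin{equation}\label{normal}
H^*\cD=\cD H^*=\ker(H^*\to Z^*).
\end{equation}
Put
\[
M_0=\{w\in\bar M\mid\cD w=0\}.
\]
By \eqref{normal}, $\bar\delta M_0\subset M_0\T Z$, so $Z^*$ acts on $M_0$.

\begin{lemma}\label{affine}
The spaces $\cB$ and $\cD$ generate a Weyl algebra acting on $\bar M$, and $\bar M=S(\cB)\T M_0$. Let $\pi\colon\bar M\to M_0$ be the projection along $\cB\bar M$. The operators
\[
x[-m]=\pi\,x_m,\qquad x[j+1]=-x_j^\vee\qquad(x\in\fl,\ m,j\ge0)
\]
make $M_0$ an $\hl$-module, isomorphic to $\hM(\la)$ as a graded module.
\end{lemma}

\begin{proof}
Let $H_{(k)}\subset H$ be the span of the words with $2r_\fl+r_\fm\ge k$. By Lemma \ref{graded}(b) it is spanned by the ordered ones, and $H_{(k)}H_{(k')}\subset H_{(k+k')}$. The space $\cD$ consists of the functionals that kill $1$ and $H_{(2)}$. Every $y_j^\vee$ kills $H_{(3)}$. Congruences below are modulo $\bar M\T H_{(3)}$.

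\emph{The Weyl algebra.} Let $y$ be an $\fm$-letter. Only case (i) contributes to the top degree part of the sums in \eqref{rec}. Hence
\begin{equation}\label{rec1}
\bar\delta(yw)\equiv(y\T1+1\T\sigma y)\,\bar\delta w-\bar\delta w\,(1\T y)+T(w\T1),
\end{equation}
where $T\in\cB\T H_{(2)}$ does not depend on $w$. Applying functionals to the second factor, we obtain
\begin{equation}\label{weyl}
[y_j^\vee,y'_m]=\delta_{jm}\,(y,(\sigma-1)y'),\qquad [x_j^\vee,\cB]\subset\cB+\cD
\end{equation}
for $y,y'\in\fm$ and $x\in\fl$. For the second relation, note that the functional $c\mapsto x_j^\vee((\sigma y)c-cy)$ lies in $\cD$ when $y\in\cB$. The pairing $(y,(\sigma-1)y')$ is nondegenerate on $\fm$. Both $\cB$ and $\cD$ are commutative, and $\cD$ lowers degrees, which are bounded below. It follows that $\bar M=S(\cB)\T M_0$, with $\cD$ acting by partial derivatives.

\emph{Modes of the same sign.} By Lemma \ref{graded}(a), the $x[-m]$ define an action of $\fl[t]$ on $M_0\cong\bar M/\cB\bar M$. This module is induced from the character $\la$ of $\fh\oplus\fn$. The algebra $Z^*$ is the enveloping algebra of $(Z_+/Z_+^2)^*$. By Lemma \ref{letters}(b), the bracket there is $[x_i^\vee,y_j^\vee]=-[x,y]^\vee_{i+j+1}$. Thus $Z^*=U(\hl_+)$.

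\emph{Mixed relations.} Let $x\in\fl$ and $w\in M_0$. Then $\bar\delta w-w\T1\in M_0\T Z_+$, and \eqref{rec} gives
\begin{multline}\label{rec2}
\bar\delta(x_mw)\equiv(x_m\T1+1\T\{x_m,\cdot\})\,\bar\delta w\\
+\sum_{i+j=m-1}\ \sum_{a\in\fl}[x,a]_iw\T a_j^*+T'(w\T1),
\end{multline}
where
\[
T'\in1\T H_{(2)}+\cB\T H_{(1)}+\cB^2\T H_{(2)}
\]
does not depend on $w$. Indeed, in case (ii) only pairs of single letters survive modulo $H_{(3)}$. The two sums in \eqref{rec} combine them into the double sum, by Lemma \ref{letters}(b). The tensor $T'$ collects $\psi x_m-x_m$ and the terms of case (iii), where $\bar\delta(u'w)$ is found from \eqref{rec1}.

Apply $\gamma\in\cD$ to \eqref{rec2}. We get $\gamma x_mw=\beta w$, where $\beta\in\cB$ does not depend on $w$. By Euler's formula in $S(\cB)$,
\[
x_mw=x[-m]w+Qw,
\]
where $Q\in\cB^2$ does not depend on $w$. For $y\in\fl$, relations \eqref{weyl} show that $\pi y_j^\vee Q$ is a scalar on $M_0$. Now apply $\pi y_j^\vee$ to \eqref{rec2}. The term with $\{x_m,\cdot\}$ gives $[y,x]^\vee_{j-m}w$ if $j\ge m$, and zero otherwise. The double sum gives $[x,y][j+1-m]w$ if $j<m$, and zero otherwise. The term with $T'$ gives a scalar multiple of $w$. Therefore
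\[
[y[i],x[-m]]=[y,x][i-m]+\text{scalar}\qquad(i\ge1,\ m\ge0).
\]
By degree, the scalar vanishes unless $i=m$. Denote it in that case by $c_m(y,x)$.

\emph{The level.} By \eqref{dJ}, the leading term of $J_\sigma(x)v$ lies in $M_0$. By Lemma \ref{letters}(c), it is congruent to $x_1v$ modulo $\cB\bar M$. So it equals $x[-1]v$, and \eqref{dJ} gives
\[
y[1]\,x[-1]v=[y,x]v-(px+\tilde x,y)v=[y,x]v+\ell(y,x)v .
\]
Thus $c_1=\ell$.

Let $D$ be the derivative of $\tau_c$ at $c=0$, so that $Dx_j=jx_{j-1}$. It acts on $M(\la)$, and $\delta D=(D\T1+1\T D)\delta$. The induced operator on $\bar M$ preserves $\cB\bar M$ and $M_0$. On $M_0$ it satisfies $[D,x[i]]=-i\,x[i+1]$ for all $i$. Commuting $D$ with the relation $[y[m],x[-m-1]]=[y,x][-1]$, we find $(m+1)c_m=m\,c_{m+1}$. Hence $c_m=m\ell$.

So $M_0$ is an $\hl$-module. Its generator $v$ has degree $d_\la$ and is killed by $\hl_+$. By the description of the $\fl[t]$-action, $M_0$ is the Verma module.
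\end{proof}

\subsection{Proof of Theorem \ref{main}.}\label{sec:main}
Call a twisted module \emph{pure} if it is a subquotient of some $M(\mu)$, with the induced filtration. Let $X$ be pure. Then $\bar X=\gr X$ is a subquotient of $\gr M(\mu)$ for all the operators above. Hence $\bar X=S(\cB)\T X_0$, where $X_0$ is a subquotient of $\hM(\mu)$. A filtration preserving morphism $f\colon X\to X'$ of pure modules induces a homomorphism of $\hl$-modules $f_0\colon X_0\to X_0'$, and $\gr f=1\T f_0$.

\begin{lemma}\label{lift}
Let $X$ be pure. Every nonzero singular vector of weight $\mu$ in $X$ has degree $d_\mu$. Every singular vector of the $\hl$-module $X_0$ is the leading term of a singular vector of $X$.
\end{lemma}

\begin{proof}
Consider the filtered complex of $\fl$-modules
\begin{gather*}
X\xrightarrow{\ \partial^0\ }X\T Y\xrightarrow{\ \partial^1\ }X\T Y\T Y,\\
\partial^0w=\delta w-w\T1,\qquad\partial^1s=(\delta\T1-1\T\Delta)s+s\T1 .
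\end{gather*}
We claim that $C$ acts as $2\kappa d$ on the degree $d$ part of the zeroth and first cohomology of the associated graded complex. The zeroth cohomology consists of the vectors of $X_0$ killed by $\hl_+$. On them $L_0=C/2\kappa$, as claimed.

A homogeneous $1$-cocycle is a map $f\colon H^*\to\bar X$ with
\[
f(\eta\eta')=\eta f(\eta')+\eta'(1)f(\eta).
\]
For $\gamma,\gamma'\in\cD$ this gives $\gamma f(\gamma')=\gamma'f(\gamma)$. By the Poincar\'e lemma in $S(\cB)\T X_0$, we can subtract a coboundary so that $f(\cD)=0$. By \eqref{normal}, $f$ then factors through $Z^*$ and takes values in $X_0$. So $f$ is a cocycle of $\hl_+$ with values in $X_0$.

We now use the argument of Casselman and Osborne \cite{CO}, compare \cite{GL}. Let $E$ be the $\fl$-module of such cocycles of degree $d$. Make $X_0\oplus E$ a graded module over $\fl\ltimes\hl_+$ by putting $\xi\cdot f=f(\xi)$ for $\xi\in\hl_+$. Induce it to $\hl$, and divide by the kernel of $\operatorname{Ind}X_0\to X_0$. The result is a graded $\hl$-module containing $X_0\oplus E$. On it, the operator $\Theta=L_0-\deg$ commutes with $\hl$ and vanishes on $X_0$. Hence $\xi\,\Theta f=\Theta f(\xi)=0$ for $f\in E$. On the other hand,
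\[
\Theta f=(C/2\kappa-d)f+w,\qquad w=\kappa^{-1}\sum_{i>0}\sum_{a\in\fl}a[-i]\,f(a^*[i])\in X_0 .
\]
Thus $(C/2\kappa-d)f$ is the coboundary of $-w$. This proves the claim.

Each term of the filtration of our complex has finite-dimensional weight spaces. So the complex is the direct sum of the generalized eigenspaces of $C$, compatibly with passing to $\gr$. Consider the summand with eigenvalue $2\kappa d_\mu$. By the claim, a nonzero vector of this summand killed by $\partial^0$ has degree $d_\mu$. This proves the first assertion.

Let $\bar w\in X_0$ be singular of weight $\mu$. Choose a lift $w$ of weight $\mu$ in the same summand. If $\partial^0w\ne0$, its leading term is a cocycle of degree less than $d_\mu$. By the claim it is a coboundary. So we can lower the degree of $\partial^0w$ without changing $\bar w$. After finitely many steps $\partial^0w=0$. For $x\in\fn$, the vector $xw$ lies in the same summand, is killed by $\partial^0$, and has degree less than $d_\mu$. Hence $xw=0$.
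\end{proof}

\begin{lemma}\label{strict}
Let $f\colon X\to X'$ be a filtration preserving morphism of pure modules. Then $(\im f)_0=\im f_0$.
\end{lemma}

\begin{proof}
Replacing $X$ by $X/\ker f$, we may assume that $f$ is injective. Suppose that $\ker f_0\ne0$. Then it contains a nonzero singular vector, of some weight $\mu$. Lift it to a singular vector $w\in X$. Then $f(w)$ is a nonzero singular vector of weight $\mu$ and of degree less than $d_\mu$. This contradicts Lemma \ref{lift}. Thus $\gr f$ is injective, so $f$ preserves degrees exactly, and the assertion follows.
\end{proof}

We can now prove the theorem. Part (a) follows from Lemma \ref{inv} and the description of $K_i(z)$ in Section \ref{sec:qkz}.

For an invariant ideal $I\supset I_\la$ put $W_I=(I/I_\la)_0\subset\hM(\la)$. Clearly $I\subset I'$ implies $W_I\subset W_{I'}$. Conversely, let $W_I\subset W_{I'}$. The natural morphism $f\colon I/I_\la\to Y/I'$ has $f_0=0$. By Lemma \ref{strict}, $f=0$, that is, $I\subset I'$.

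Next, let $\bar w$ be a singular vector of weight $\mu$ in $\hM(\la)/W_I=(Y/I)_0$. By Lemma \ref{lift}, it lifts to a singular vector of $Y/I$, represented by some $y\in Y$. The morphism $M(\mu)\to Y/I$, $v\mapsto y$, preserves the filtration. By Lemma \ref{strict}, the ideal $I'=I+Yy$ is invariant and
\begin{equation}\label{step}
W_{I'}/W_I=U(\fl[t])\,\bar w .
\end{equation}

Let $W\subset\hM(\la)$ be a submodule. By Zorn's lemma there is a maximal invariant ideal $I\supset I_\la$ among those with $W_I\subset W$. If $W_I\neq W$, we can apply \eqref{step} to a nonzero singular vector of $W/W_I$, and this contradicts maximality. Hence $W_I=W$, and (b) is proved.

For (c), apply \eqref{step} with $I=I_\la$ and $\bar w=\bar yv$. Put $d=d_\mu-d_\la$. The element $y$ can be chosen to differ from a lift of $\bar y$ by words of $F$-degree less than $d$, and by words of $F$-degree $d$ containing an $\fm$-letter. All these words have $|u|<d$. So $\bar y$ is the leading term of $y$ in the loop filtration. The last assertion of (c) is \eqref{morph}. \qed

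\subsection{Proof of Theorem \ref{explicit}.}\label{sec:explicit}
We use the identity of \cite[Theorem 4]{MV1}: if $\mathsf x\mathsf y=\mathsf y\mathsf x+\mathsf y^2$, then
\begin{equation}\label{jordan}
(\mathsf x-(k-1)\mathsf y)(\mathsf x-(k-3)\mathsf y)\cdots(\mathsf x+(k-1)\mathsf y)=\mathsf x^k .
\end{equation}
Put $s=(\theta,\theta)/2$. In an arbitrary $Y\T Y$-module, consider the vectors killed by $\Delta(\fn)$. Since $[\fn,e]=0$, the operators
\[
\mathsf x=\Delta J_\sigma(e),\qquad\mathsf y=-s\,e\T1
\]
preserve this space and raise weights by $\theta$. We have $[J_\sigma(e),e]=0$ and $(\ad e)^2\fm=0$, so
\[
[\mathsf x,\mathsf y]=\frac s2\,((\ad e)^2\T1)\,\Omega_\fl=-s^2\,e\T e .
\]
On our space $1\T e=-e\T1$. Hence $[\mathsf x,\mathsf y]=\mathsf y^2$ there.

Let $w$ be a vector of weight $\mu$ in this space. Since $2\Omega_\fl=\Delta C-C\T1-1\T C$, and $(e\T1)w$ is singular of weight $\mu+\theta$, we have
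\[
[e\T1,\Omega_\fl]\,w=-((\mu+\rho,\theta)+s)\,(e\T1)w .
\]
For $\mu=\la+j\theta$, formula \eqref{DJ} and the resonance condition therefore give
\[
\Delta'J_\sigma(e)\,w=(\mathsf x+(k-1-2j)\,\mathsf y)\,w .
\]
Put $y=J_\sigma(e)^k$. By \eqref{jordan}, $\Delta'(y)w=\Delta(y)w$ whenever $w$ is killed by $\Delta(I_\la)$. Applying this to the generator of $(Y\T Y)/(Y\T Y)\Delta(I_\la)$ and using \eqref{DD}, we get $\delta(y)-y\T1\in I_\la\T Y$. Thus $yv\in M(\la)$ is singular. Its leading term is $e[-1]^kv$, and \eqref{step} and \eqref{morph} finish the proof. \qed

\subsection{Proof of Theorem \ref{flat}.}\label{sec:flat}
Filter $\K=\C(z_1,\dots,z_n)$ by total degree, so that $\gr\K$ is the direct sum of the spaces of homogeneous rational functions. On $E_\mu=\K\T V_\mu^\sing$ define the operators
\[
(T_i\Psi)(z)=K_i(z)^{-1}\Psi(z_1,\dots,z_i+p,\dots,z_n).
\]
They preserve the filtration, and $T_i-g_i^{-1}$ lowers the degree.

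Let $\chi$ be a polynomial with simple roots such that $\chi(g_i^{-1})=0$ on the weight spaces under consideration. Then $\chi(T_i)$ lowers the degree. Its part of degree $-1$ is $\chi'(g_i^{-1})$ times the block diagonal part, with respect to $g_i$, of the part of degree $-1$ of $T_i$. The block diagonal part of $\Omega^{(ij)}$ is $\Omega_\fl^{(ij)}$. So $\chi(T_i)$ induces on $\gr E_\mu$ the operator $-\chi'(g_i^{-1})g_i^{-1}\nabla_i$, where
\[
\nabla_i=\kappa\,\partial_{z_i}-\sum_{j\ne i}\frac{\Omega_\fl^{(ij)}+a_{ij}}{z_i-z_j}.
\]
Hence $g_i$ and $\nabla_i$ act on $\gr E$ for every subquotient $E$ of $E_\mu$ stable under all $T_i$. On homogeneous elements of degree $\nu$,
\begin{equation}\label{euler}
\sum_iz_i\nabla_i=\kappa(\nu-d_\mu)+\frac12\sum_iC^{(i)}-\sum_{i<j}a_{ij}.
\end{equation}

Let $d_\mu-d_\la$ be an integer. Let $f$ be a nonzero $\K$-linear map, commuting with all $T_i$, from such a subquotient of $E_\la$ to such a subquotient of $E_\mu$. Let $\nu$ be the least integer such that $f$ raises degrees by at most $\nu$. The induced graded map is nonzero in degree $0$, and it commutes with all $g_i$ and $\nabla_i$. In a fixed degree, \eqref{euler} is a linear operator on a finite-dimensional space over the field of homogeneous functions of degree $0$. Comparing its eigenvalues on the source and on the target, we get
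\[
2\kappa\,(\nu-d_\mu+d_\la)=c-c',
\]
where $c,c'$ are eigenvalues of $\sum_iC^{(i)}$ on the same joint eigenspace of the $g_i$. By the assumption of the theorem, $\nu=d_\mu-d_\la$.

The same argument applies to the inverse of the map induced by $f$ from its coimage to its image. So that map shifts every degree by exactly $d_\mu-d_\la$. Consequently
\begin{equation}\label{grker}
\gr(\ker f)=\ker(\gr f),
\end{equation}
where $\gr f$ is taken in degree $d_\mu-d_\la$. This also holds for $f=0$.

Let $E^I\subset E_\la$ be the space of rational sections of $V(z)^I$. It is stable under all $T_i$ by Theorem \ref{main}(a). We must show that $\gr E^I$ is spanned by the homogeneous sections of $V(z)^I_{\rm cl}$. This holds for $I_\la$. It passes to unions of chains of ideals, because $E_\la$ is finite-dimensional over $\K$. Let $I'$ be maximal among the invariant ideals between $I_\la$ and $I$ for which it holds.

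Suppose that $I'\ne I$. By Lemma \ref{lift}, a nonzero singular vector $\bar yv$ of $W_I/W_{I'}$, of some weight $\mu$, lifts to a singular vector of $I/I'$. As in the proof of Theorem \ref{main}(c), we can represent it by an element $y\in I$ with leading term $\bar y$ and loop degree $d_\mu-d_\la$. By \eqref{morph}, $y$ defines a map $f\colon E^{I'}\to E_\mu$ commuting with all $T_i$. A letter $x_j$ acts on $V(z)$ as $\sum_iz_i^jx^{(i)}$ plus terms of lower degree in $z$. Hence $\gr f$ is the classical action of $\bar y$. By \eqref{step} and \eqref{grker}, the assertion holds for $I'+Yy$, which contradicts maximality. So $I'=I$.

Finally, let $z$ be as in the last sentence of the theorem. By Theorem \ref{main}(a), the dimension of the space of quantized conformal blocks is constant on $z+p\Z^n$. This set is Zariski dense in $\C^n$, so the dimension is the generic one. \qed

\end{document}
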